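\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Hardy's problem on functions\\ orthogonal with respect to their own zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We determine all positive measures on $(-1,1)$ for which an entire function subject to Hardy's growth condition is orthogonal with respect to its own zeros. For power weights we prove that Hardy's characterization of Bessel functions holds among all real entire functions of finite order. Counterexamples show that the growth conditions in both results are sharp.

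\medskip
{\bf Keywords.} Bessel functions, $q$-Bessel functions, orthogonal systems, entire functions with real zeros.

\section{Introduction}
The subject of this paper is the problem, going back to Hardy \cite{Ha}, of finding the entire functions whose dilates by their own zeros are orthogonal.

Let $\mu$ be a finite positive Borel measure on $(-1,1)$ with infinite support. Let $F$ be a real entire function with $F(0)=1$ and with infinitely many zeros $\lambda_1,\lambda_2,\dots$, repeated according to multiplicity. We call $(F,\mu)$ a \emph{Hardy pair} if
\begin{equation}\label{orth}
\int F(\lambda_mt)F(\lambda_nt)\,d\mu(t)=0\qquad(m\ne n).
\end{equation}
Since $\int|F(\lambda t)|^2d\mu>0$ for every $\lambda$, the zeros are then real and simple. The classical example is the Fourier--Bessel system, in which $d\mu=t^{a-1}dt$ on $(0,1)$, $a>0$, and $F$ equals
\[
B_a(z)=\sum_{k=0}^\infty\frac{(-z)^k}{k!\,(a)_k}=\Gamma(a)\,z^{(1-a)/2}J_{a-1}(2\sqrt z).
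\]

In 1939 Hardy proved that for these weights there is no other example of zero exponential type, apart from a change of scale. He considered $z^\nu F(z)$ and $z^\nu F(z^2)$ with Lebesgue measure. Both cases take the form \eqref{orth} once the power is absorbed in the weight and, in the second case, $t^2$ is used as the variable.

Two questions arise from his theorem. Which other measures belong to a Hardy pair, and is the restriction on growth needed?

The first question has been studied for particular measures under Hardy's growth condition. Abreu \cite{Ab} showed that Jackson's $q$-integral leads to the Hahn--Exton $q$-Bessel function. Abreu, Marcell\'an and Yakubovich \cite{AMY} treated Jacobi weights. They derived an integral equation for $F$, whose solutions include hyper-Bessel functions. We know of no earlier result for an arbitrary measure, nor of any on the second question.

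We shall answer the first question in a class of functions which contains both Hardy's class and the Cartwright class. There are exactly three families of pairs, and no Jacobi weight other than $t^{a-1}$ occurs. As to the second question, Hardy's theorem turns out to be true for every real entire function of finite order and false for infinite order.

Throughout the paper we write
\[
e_n(t)=F(\lambda_nt),\qquad \cT\phi(z)=\int F(zt)\phi(t)\,d\mu(t).
\]
The proofs examine the quotient $\cT\phi/F$ through its poles. For such quotients and their partial fractions, see P\'olya \cite{Po} in the case of Fourier transforms and Cho, Chung and Park \cite{CCP} in the case of Hankel transforms. Condition \eqref{orth} says that $\cT e_n/F$ has a single pole. The idea of identifying this function by the Phragm\'en--Lindel\"of principle is Hardy's. We use \cite{Le} for standard facts on entire functions.

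The paper is arranged as follows. In section 2 we reduce the first question to a problem on polygons with parallel chords and solve it. In section 3 we treat functions of finite order. Section 4 contains the two counterexamples.

\section{Classification of measures}
Let $\cP$ be the class of real entire functions such that $\sum|\lambda_n|^{-2}<\infty$ and
\[
F(z)=\lim_{r\to\infty}\prod_{|\lambda_n|<r}\Big(1-\frac z{\lambda_n}\Big)
\]
locally uniformly. A real entire function with $F(0)=1$ belongs to $\cP$ if it has zero exponential type, and also if it is in the Cartwright class \cite[Lectures 5, 17]{Le}.

\begin{theorem}\label{thmA}
Up to multiplying $\mu$ by a positive constant and replacing $F(z)$ by $F(cz)$ with real $c\ne0$, the Hardy pairs with $F\in\cP$ are precisely the following.
\begin{itemize}
\item[\rm(i)] $d\mu=t^{a-1}dt$ on $(0,1)$, where $a>0$, and $F=B_a$.
\item[\rm(ii)] $\mu=\sum_{l\ge1}a^l\delta_{q^l}$, where $0<a<1$, $-1<q<1$, $q\ne0$, and
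\[
F(z)=\sum_{k=0}^\infty\frac{q^{k(k+1)/2}(-z)^k}{(q;q)_k(a;q)_k},\qquad (a;q)_k=\prod_{l=0}^{k-1}(1-aq^l).
\]
\item[\rm(iii)] $d\mu=\frac12|t|^{a-1}dt$ on $(-1,1)$, where $a>0$, and
\[
F(z)=B_{a/2}(z^2/4)+\frac za\,B_{a/2+1}(z^2/4).
\]
\end{itemize}
\end{theorem}

The functions on this list are known. For $q>0$, (ii) is the Hahn--Exton system of Koelink and Swarttouw \cite{KS}. The function in (iii), which is $\cos z+\sin z$ for $a=1$, is a real form of the Dunkl kernel. A related orthogonal system appears in \cite{CV}.

\subsection{A lemma of Liouville type}

\begin{lemma}\label{liou}
Let $F\in\cP$ have infinitely many zeros, all real, and let $\nu_0,\nu_1$ be finite complex measures on $(-1,1)$. If
\[
H(z)=\frac1{F(z)}\int F(zt)\,\big(d\nu_0(t)+z\,d\nu_1(t)\big)
\]
is entire, then it is constant.
\end{lemma}

\begin{proof}
Let $z=r\omega$ with $\omega^4=-1$, and put
\[
k(s)=s\log\Big|\frac{s-\omega}{s+\omega}\Big|,\qquad
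\varepsilon(s)=\lim_{R\to\infty}\sum_{s<|\lambda_n|<R}\frac1{\lambda_n}.
\]
Then $k(0)=0$, $k'\in L^1(0,\infty)$, and $\varepsilon$ is bounded and tends to $0$ at infinity. Partial summation gives
\[
\log\Big|\frac{F(z)}{F(-z)}\Big|=r\int_0^\infty\varepsilon(rs)k'(s)\,ds=o(r).
\]
On the other hand, $|F(z)F(-z)|^2=\prod(1+r^4/\lambda_n^4)$ increases with $r$. Hence $|F(zt)|\le e^{o(r)}|F(z)|$ uniformly for $-1\le t\le1$, and $|H(z)|\le e^{o(r)}$ on the four diagonal rays.

Since $F$ has genus at most one, $\log\max_{|z|=r}|F|=o(r^2)$. The same upper bound holds for the numerator of $H$, and hence for the entire quotient $H$. The Phragm\'en--Lindel\"of principle in the four quadrants now shows that $H$ has zero exponential type.

Finally, for $|t|<1$ and real $y$,
\[
\Big|\frac{F(iyt)}{F(iy)}\Big|^2=\prod_n\frac{\lambda_n^2+t^2y^2}{\lambda_n^2+y^2}
\]
is at most $1$ and tends to $0$ as $y\to\pm\infty$. Thus $(H(z)-H(0))/z$ has zero exponential type and tends to $0$ along the imaginary axis. It therefore vanishes identically.
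\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Write $F(z)=\sum f_kz^k$ and $m_k=\int t^kd\mu$, and set
\[
K(z,w)=\int F(zt)F(wt)\,d\mu(t),\qquad A(z)=zK(z,0).
\]
In the first four stages, $(F,\mu)$ is a Hardy pair with $F\in\cP$.

\medskip
{\bf 1.} By \eqref{orth}, the function $(z-\lambda_n)K(z,\lambda_n)/F(z)$ is entire. By Lemma \ref{liou} it equals its value $-A(\lambda_n)$ at the origin. Consequently, for fixed $z$, the function
\[
w\mapsto\frac{(z-w)K(z,w)+F(z)A(w)}{F(w)}
\]
is entire. Applying the lemma again and evaluating at $w=0$, we get
\begin{equation}\label{CD}
(z-w)K(z,w)=A(z)F(w)-A(w)F(z).
\end{equation}

\medskip
{\bf 2.} With $f_{-1}=m_{-1}=0$, comparison of the coefficients of $z^iw^j$ turns \eqref{CD} into
\[
(f_{i-1}f_j-f_if_{j-1})\,m_{i+j-1}=f_{i-1}f_j\,m_{i-1}-f_if_{j-1}\,m_{j-1}.
\]
The case $j=1$ reads
\begin{equation}\label{rec}
(m_0-m_i)f_i=(m_{i-1}-m_i)f_1f_{i-1}\qquad(i\ge1).
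\end{equation}
Here $m_0>m_i$, so $\mu$ determines $F$ up to a change of scale. Since $F$ is not a polynomial, \eqref{rec} also shows that $f_i\ne0$ and $m_{i-1}\ne m_i$ for all $i\ge1$.

Put $r_0=s_0=0$, and $r_i=f_{i-1}/f_i$, $s_i=r_im_{i-1}$ for $i\ge1$. Then \eqref{CD} is equivalent to
\begin{equation}\label{chord}
s_i-s_j=m_{i+j-1}(r_i-r_j)\qquad(i>j\ge0).
\end{equation}
In other words, the direction of the chord joining $P_i=(r_i,s_i)$ to $P_j$ depends only on $i+j$, as it does in an affinely regular polygon \cite{Co}.

\medskip
{\bf 3.} By \eqref{chord}, the edges are $E_i=P_{i+1}-P_i=d_i(1,m_{2i})$ with real $d_i$, and
\begin{equation}\label{odd}
d_im_{2i}+d_{i+1}m_{2i+2}=(d_i+d_{i+1})\,m_{2i+1}.
\end{equation}
As $d_0=r_1\ne0$ and consecutive moments differ, all $d_i$ are nonzero. The even moments decrease strictly to $0$, so $E_i$ and $E_{i+1}$ are linearly independent. Their sum is a nonzero multiple of $(1,m_{2i+1})$, whence $d_i+d_{i+1}\ne0$.

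For $i\ge1$ the vector $P_{i+2}-P_{i-1}$ is a multiple of $E_i$. Hence $E_{i-1}+E_{i+1}=\kappa_iE_i$ for some real $\kappa_i$. Next,
\[
P_{i+3}-P_{i-1}=\kappa_iE_i+\kappa_{i+1}E_{i+1}
\]
is a multiple of $P_{i+2}-P_i=E_i+E_{i+1}$. It follows that $\kappa_i=\kappa$ does not depend on $i$.

The determinant of $E_i,E_{i+1}$, which is $d_id_{i+1}(m_{2i+2}-m_{2i})$, is thus a nonzero constant. So $(d_i)$ is unbounded and $|\kappa|\ge2$. Write $\kappa=q+1/q$ with real $q$, $0<|q|\le1$. There are linearly independent vectors $U,V$ such that
\[
E_i=q^iU+q^{-i}V\quad(|q|<1),\qquad E_i=q^i(U+iV)\quad(q=\pm1).
\]
The slopes $m_{2i}$ tend to $0$, so $V$ is horizontal. Therefore $d_im_{2i}$ is a nonzero constant times $q^i$. For some real $a$, the number $d_i$ is a nonzero constant times $q^{-i}-aq^i$ in the first case, and times $q^i(2i+a)$ in the second.

\medskip
{\bf 4.} Together with \eqref{odd}, this determines all moments up to a constant $C\ne0$. If $q=1$, then $m_k=C/(k+a)$. If $q=-1$, the same formula holds for even $k$ and the odd moments vanish. Positivity of the even moments gives $C>0$ and $a>0$, and we have the measures of (i) and (iii).

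If $|q|<1$, then $m_k=Cq^k/(1-aq^k)$. For large even $N$, comparison of moments yields
\[
t^N\,d\mu(t)=C\sum_{l\ge1}a^{l-1}q^{lN}\delta_{q^l}.
\]
This measure is positive and has infinite support, so $C>0$ and $a>0$. From $m_0>0$ we get $a<1$, and $\mu$ has the moments of a multiple of the measure in (ii).

\medskip
{\bf 5.} In view of \eqref{rec}, it only remains to check that the listed pairs are Hardy pairs with $F\in\cP$. Their data are as follows.
\begin{itemize}
\item[(i)] $m_k=1/(k+a)$, $\ r_i=-i(i+a-1)$, $\ s_i=-i$.
\item[(ii)] $m_k=aq^k/(1-aq^k)$, $\ r_i=(1-q^{-i})(1-aq^{i-1})$, $\ s_i=a(q^i-1)/q$.
\item[(iii)] $m_{2k}=1/(2k+a)$, $\ m_{2k+1}=0$, $\ P_{2k}=(-2k,0)$, $\ P_{2k+1}=(2k+a,1)$.
\end{itemize}
Substitution verifies \eqref{chord}, and hence \eqref{CD}. Thus $K(\lambda,\lambda')=0$ for distinct zeros $\lambda,\lambda'$. Since $K(\lambda,\bar\lambda)>0$, the zeros are real. They are simple because $K(\lambda,\lambda)=-A(\lambda)F'(\lambda)$.

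In (i) and (ii) the order of $F$ is less than one. In (iii), $F$ has exponential type and is polynomially bounded on the real axis. In each case $F$ is a transcendental member of $\cP$, so it has infinitely many zeros.\qed

\subsection{Consequences}

\begin{corollary}
If $a>0$, $b>-1$ and $b\ne0$, then no $F\in\cP$ forms a Hardy pair with the weight $t^{a-1}(1-t)^b$ on $(0,1)$.
\end{corollary}

\begin{corollary}
For a Hardy pair with $F\in\cP$, the system $(e_n)$ is an orthogonal basis of $L^2(\mu)$, and
\[
\frac{\cT\phi(z)}{F(z)}=\sum_n\frac{\cT\phi(\lambda_n)}{F'(\lambda_n)(z-\lambda_n)}\qquad(\phi\in L^2(\mu)).
\]
\end{corollary}

\begin{proof}
If $\phi$ is orthogonal to every $e_n$, then both $\cT\phi/F$ and $z\cT\phi/F$ are constant by Lemma \ref{liou}, so $\cT\phi=0$. As no $f_k$ vanishes, all moments of $\phi\,d\mu$ vanish and $\phi=0$. The expansion is Parseval's identity combined with \eqref{CD}.
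\end{proof}

\section{Functions of finite order}
In this section $d\mu=t^{a-1}dt$ on $(0,1)$, with $a>0$.

\begin{theorem}\label{thmB}
If $(F,\mu)$ is a Hardy pair and $F$ has finite order, then $F(z)=B_a(\gamma z)$ for some real $\gamma\ne0$.
\end{theorem}

We assume the hypotheses of the theorem throughout the section. Put $\theta=z\,d/dz$ and $p=\theta F/F$. Let $\cV$ be the real linear span of the entire functions $e_n$. For $\phi\in\cV$ the quotient $R_\phi=\cT\phi/F$ has finite order and finitely many poles. We shall deform the path of integration in
\begin{equation}\label{path}
z^aR_\phi(z)F(z)=\int_0^zF(s)\phi(s/z)s^{a-1}ds.
\end{equation}
The main step is Lemma \ref{parity}, from which a differential equation for $F$ will follow.

\subsection{Exclusion of rapid decay}
We say that $F$ decays rapidly on a half-axis if $F(x)=O(|x|^{-N})$ there for every $N$.

\begin{lemma}\label{decay}
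On at least one of the two real half-axes, $F$ has infinitely many zeros and does not decay rapidly.
\end{lemma}

\begin{proof}
Suppose not. Replacing $F(z)$ by $F(-z)$ if necessary, we may assume that $F$ has infinitely many positive zeros. For distinct positive zeros $\lambda,\lambda'$ we have
\begin{equation}\label{two}
\int_0^\lambda F(s)F(\lambda's/\lambda)s^{a-1}ds=0.
\end{equation}
If $\lambda\to\infty$ and $\lambda'/\lambda\to1$, the left side would tend to $\int_0^\infty F^2s^{a-1}ds>0$. So the ratios of consecutive positive zeros stay away from $1$. The same applies to the negative zeros if there are infinitely many.

By Hadamard's theorem $F=e^Q\Pi$, where $Q$ is a real polynomial and $\Pi$ is transcendental of order zero. As $\Pi$ is unbounded on every ray, the leading term of $Q$ is $-cz^\ell$ with $c>0$ and $\ell\ge1$. Therefore
\[
J(w)=\int_0^\infty F(s)F(ws)s^{a-1}ds
\]
is holomorphic for $|w|<1$. With $\lambda'$ fixed, \eqref{two} gives $J(\lambda'/\lambda)=O(\lambda^{-N})$ for every $N$. Hence $J=0$. Letting $w$ increase to $1$, we reach the contradiction $\int_0^\infty F^2s^{a-1}ds=0$.
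\end{proof}

From now on we assume, as we may, that the half-axis provided by the lemma is the positive one.

\subsection{Estimates in a sector}
We use the Levin--Ostrovskii factorization (\cite{LO}; see also \cite{BEL}, \cite{HW}). For a real entire function of finite order with infinitely many zeros, all real, it states that
\[
F'/F=-W'\psi.
\]
Here $W$ is a real polynomial, and $\psi$ is a real meromorphic function whose poles are the zeros of $F$, with $\im\psi>0$ in the upper half-plane.

The residues of $\psi$ are negative, so $W'(\lambda_n)>0$. We may therefore take $W$ monic, of degree $d\ge1$. Put $S(r)=r^d|\psi(ir)|$. The Schwarz--Pick inequality $|\psi'/\psi|\le1/\im z$ yields
\begin{equation}\label{S}
d-1\le rS'(r)/S(r)\le d+1.
\end{equation}
It also yields, for large $z$ in any sector $0<\alpha\le\arg z\le\pi/2$,
\begin{equation}\label{p}
|p(z)|\asymp S(|z|),\qquad \theta p/p=O(1).
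\end{equation}
Moreover, as $r\to\infty$,
\begin{equation}\label{imag}
S(r)\to\infty,\qquad \max_{0\le y\le r}|F(iy)|\le e^{O(S(r))}|F(ir)|.
\end{equation}
For $d\ge2$ this follows from \eqref{p}, because $S(r)/r$ is nondecreasing. For $d=1$ we have $\psi=-F'/F$, so $|F(iy)|$ increases with $y>0$, and the Nevanlinna representation of $\psi$ gives $S(r)\ge\sum r^2/(r^2+\lambda_n^2)$.

\begin{lemma}\label{bounded}
For $\phi\in\cV$, the function $R_\phi(z)$ is bounded for large $z$ in the sector $|\arg z|\le\pi/(3d)$.
\end{lemma}

\begin{proof}
Let $Z(\zeta)\sim\zeta^{1/d}$ be the real branch of $W^{-1}$ in a half-plane $\re\zeta\ge\xi_0$, with $\xi_0$ large. It preserves the sign of the imaginary part. Since $(\log F\circ Z)'=-\psi\circ Z$,
\begin{equation}\label{mono}
|F(Z(\xi+iy))|\ \text{ increases with }|y|.
\end{equation}
Let $z=Z(\xi+iy)$ and $x=Z(\xi)$. In \eqref{path} we integrate along $[0,x]$ and then along the image of the vertical segment. On this path $|s|\le2|z|$ and $\int|s|^{a-1}|ds|=O(|z|^a)$. Hence \eqref{mono} gives
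\begin{equation}\label{record}
|R_\phi(z)|\le C\max_{[0,x]}|F|\big/|F(x)|.
\end{equation}

Choose $\beta\ge0$ so that $(1+x)^\beta|F(x)|$ is unbounded. There are points $x_k\to\infty$ at which this function attains its maximum over $[0,x_k]$. We take them all to the right of $Z(\xi_0)$ and of the poles of $R_\phi$. By \eqref{record}, $\zeta^{-\beta}R_\phi(Z(\zeta))$ is bounded on the lines $\re\zeta=W(x_k)$, uniformly in $k$. It has finite order, so the same bound holds in the strips between these lines.

Thus $R_\phi\circ Z$ is polynomially bounded in the half-plane $\re\zeta\ge W(x_1)$. By \eqref{record} it is bounded on the boundary, hence in the whole half-plane. The image of the half-plane contains all large points of the sector.
\end{proof}

\begin{lemma}\label{asym}
Let $\phi\in\cV$ satisfy $\phi(t)\sim(1-t)^{j-1}/(j-1)!$ as $t\to1$. Then $p^jR_\phi\to1$ along each ray $\arg z=\alpha$ with $0<\alpha\le\pi/(4d)$. Moreover, $R_\phi(z)=O(S(|z|)^{-j})$ as $z\to\infty$ in $|\arg z|\le\pi/(4d)$.
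\end{lemma}

\begin{proof}
By \eqref{p} we can fix a small $\eta>0$ such that, for large $z$ on the ray and $|\xi|\le2\eta$, we have $\alpha/2\le\arg(ze^\xi)\le\pi/(3d)$ and
\begin{equation}\label{lin}
\log\frac{F(ze^\xi)}{F(z)}=p(z)\xi(1+\epsilon),\qquad|\epsilon|\le C|\xi|\le\tfrac14.
\end{equation}
Put $\tau=|p(z)|$, $\omega=\tau/p(z)$ and $z_0=ze^{-\eta\omega}$. Note that $\tau\to\infty$. Consider the entire function
\[
G(v)=\frac1{z^aF(z)}\int_0^{z_0}F(s)\,\phi\Big(\frac{(1+v)s}{z_0}\Big)s^{a-1}ds.
\]
For $w=z_0/(1+v)$ and $|v|\le2\eta$, formula \eqref{path} becomes
\begin{equation}\label{split}
w^aR_\phi(w)F(w)=z^aF(z)G(v)+\int_{z_0}^wF(s)\phi(s/w)s^{a-1}ds.
\end{equation}

If $|v|\le\eta/8$, we can join $z_0$ to $w$ through points $s=ze^\xi$ with $|\xi+\eta\omega|\le\eta/4$. At these points $|F(s)|\le e^{-\eta\tau/4}|F(z)|$ by \eqref{lin}. So Lemma \ref{bounded} and \eqref{split} give $|G(v)|\le Ce^{-\eta\tau/4}$.

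If $|v|\le L$, we compute $G$ by integrating along the imaginary axis to $i|z_0|$ and then along a circular arc to $z_0$. By \eqref{p} and \eqref{imag}, $|G(v)|\le C_Le^{C\tau}$, where $C$ does not depend on $L$.

Now apply the three circles theorem with radii $\eta/8$, $2\eta$ and $L$. The second bound enters with exponent $\log16/\log(8L/\eta)$, which tends to $0$ as $L\to\infty$. For a large fixed $L$ we obtain $G(v)=O(e^{-\eta\tau/8})$ on $|v|\le2\eta$.

Taking $w=z$ and $s=ze^{-\omega u}$ in \eqref{split}, we conclude that
\[
R_\phi(z)=\omega\int_0^\eta e^{-\tau u(1+\epsilon)}\phi(e^{-\omega u})e^{-a\omega u}du+O(e^{-\eta\tau/8}).
\]
After the substitution $u\mapsto u/\tau$, dominated convergence gives $R_\phi(z)\sim(\omega/\tau)^j=p(z)^{-j}$.

In particular, $|R_\phi(z)|\le CS(|z|)^{-j}$ on the boundary of the region $|\arg z|\le\pi/(4d)$, $|z|\ge r_0$, for a large $r_0$. By \eqref{S}, $S(r)/S(|z|)\le|1+r/z|^{d+1}$ in this region. So for each $r\geq r_0$ the bounded holomorphic function $S(r)^jR_\phi(z)(1+r/z)^{-j(d+1)}$ has modulus at most $C$ on the boundary, and hence inside. The choice $r=|z|$ proves the second assertion.
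\end{proof}

\subsection{Orders of vanishing at the end-point}

\begin{lemma}\label{parity}
Every nonzero $\phi\in\cV$ has a zero of odd order at $t=1$.
\end{lemma}

\begin{proof}
Suppose that some $\phi\in\cV$ is as in Lemma \ref{asym} with $j$ odd. Let $\chi$ be the multiple of $e_1$ with $\chi(t)\sim1-t$, and write $R=R_\chi$.

\medskip
{\bf 1.} Let $r_k\to\infty$. By the Schwarz--Pick inequality, along a subsequence,
\[
p(r_kz)/S(r_k)\to P(z)=-z^d\Psi(z)
\]
locally uniformly in the upper half-plane, where $\Psi$ has no zeros and $\im\Psi\ge0$. By Lemma \ref{asym}, \eqref{S} and Vitali's theorem, $S(r_k)^2R(r_kz)$ and $S(r_k)^jR_\phi(r_kz)$ converge in the sector $|\arg z|<\pi/(4d)$. Their limits are holomorphic continuations of $P^{-2}$ and $P^{-j}$, real on the positive axis.

Because $j$ is odd, $1/P$ has a real meromorphic continuation to the sector. Its square is holomorphic, so it is holomorphic. Hence $P$ is real, meromorphic and \emph{without zeros} along the positive axis. Since $\im\Psi\ge0$, its poles on that axis are simple with positive residues.

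\medskip
{\bf 2.} We claim that, for any constant $C$,
\begin{align}
\max_{[r_k/2,\,r_k]}|F|\le C|F(r_k)|\ \text{ for all }k\quad&\Longrightarrow\quad0<P(1)<\infty,\label{left}\\
\max_{[r_k,\,2r_k]}|F|\le C|F(r_k)|\ \text{ for all }k\quad&\Longrightarrow\quad-\infty<P(1)<0.\label{right}
\end{align}
The subharmonic functions $v_k(z)=S(r_k)^{-1}\log|F(r_kz)/F(ir_k)|$ converge locally uniformly in the upper half-plane to $v(z)=\re\int_i^zP(s)\,ds/s$. The function $v$ extends continuously to the positive axis, with value $-\infty$ at the poles of $P$. At the other points $xv'(x)=P(x)$.

For $y>0$ and $z$ in a compact subset of $0\le\arg z\le\pi/(4d)$, $z\neq0$, property \eqref{mono} gives, for large $k$,
\[
v_k(z)\le v_k\big(r_k^{-1}Z(W(r_kz)+iyr_k^d)\big).
\]
The right side tends uniformly to $v((z^d+iy)^{1/d})$. So the $v_k$ are locally bounded above up to the positive axis, and letting $y\to0$ shows that $\limsup v_k(1)\le v(1)$.

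Under the hypothesis of \eqref{left} we get $\limsup_k\max_{[1/2,1]}v_k\le v(1)$. The two-constants theorem, applied in half-discs based on this interval, gives $v(x)\le v(1)$ for $1/2<x<1$. Thus $1$ is not a pole of $P$, and $P(1)\ge0$. As $P(1)\ne0$, this proves \eqref{left}. The proof of \eqref{right} is the same.

\medskip
{\bf 3.} Suppose that $F$ is polynomially bounded on the positive axis, and let $M_n$ be the maximum of $|F|$ on $[2^n,2^{n+1}]$. Choose $C>1$ so that $C^{-n}M_n\to0$ and $C^nM_n$ is unbounded.

We have $\max(M_{n-1},M_{n+1})\le CM_n$ for infinitely many $n$. Indeed, assume that this fails for all large $n$. If $M_{n+1}>CM_n$ for one large $n$, then the same inequality holds for all later $n$. Otherwise $M_{n-1}>CM_n$ for all large $n$. Both alternatives contradict the choice of $C$.

Let $r_k$ be points at which these maxima $M_n$ are attained. Then \eqref{left} and \eqref{right} both apply, which is impossible.

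\medskip
{\bf 4.} Suppose that $F$ is not polynomially bounded on the positive axis. Two integrations by parts give
\begin{equation}\label{parts}
\theta^2(RF)=F+\cT\tilde\chi,\qquad\tilde\chi=(t\,d/dt+a)^2\chi.
\end{equation}
Fix $N>2\max_{[0,1]}|\tilde\chi|$. Let $r_k$ maximize $x^{-N}|F(x)|$ between $1$ and the $k$th positive zero of $F$. For large $k$ this is an interior maximum, and both $r_k$ and $|F(r_k)|$ tend to infinity. At $r_k$ we thus have $\theta F/F=N$ and $\theta^2F/F\le N^2$.

By \eqref{left}, along a subsequence, $S(r_k)^2R(r_k)\to P(1)^{-2}>0$. So $R(r_k)>0$ for large $k$. Also $R$, $\theta R$ and $\theta^2R$ tend to $0$ on the positive axis, by Lemma \ref{asym} and Cauchy's estimates. Hence, at $r_k$,
\[
\theta^2(RF)/F\le\theta^2R+2N\theta R+N^2R\to0.
\]
But $|F(r_kt)|\le t^N|F(r_k)|+O(1)$ for $0\le t\le1$. By \eqref{parts}, the left side is therefore at least $1/2-o(1)$. This contradiction completes the proof.
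\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

{\bf 1.} Write $F(\lambda_ne^u)/\theta F(\lambda_n)=u-c_nu^2/2+\cdots$. Lemma \ref{parity}, applied to differences, shows that $c_n=c$ does not depend on $n$. With $\mathcal L=\theta(\theta+c)$, the function $U=\mathcal LF/F$ is therefore entire, and $U(0)=0$. By the lemma on the logarithmic derivative, $U$ is a polynomial.

The function $Y_n(u)=e^{cu/2}F(\lambda_ne^u)/\theta F(\lambda_n)$ solves
\[
Y_n''=\big(c^2/4+U(\lambda_ne^u)\big)Y_n,
\]
so that
\[
Y_n(u)=u+\frac{c^2/4+U(\lambda_n)}6\,u^3+\frac{\theta U(\lambda_n)}{12}\,u^4+\cdots.
\]
By Lemma \ref{parity}, a linear combination of the $Y_n$ without terms in $u$ and $u^3$ has no term in $u^4$. Hence there are constants $\sigma,\sigma'$ with $\theta U=\sigma U+\sigma'$ at every $\lambda_n$, and so identically.

As $U(0)=0$, the polynomial $U$ is zero or a monomial of degree $\sigma\ge1$. It must take negative values on the positive axis, since $F$ has infinitely many positive zeros. After a positive change of scale,
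\begin{equation}\label{ode}
\mathcal LF=-z^\sigma F.
\end{equation}

\medskip
{\bf 2.} We show that $b=a-c-\sigma$ is zero. By \eqref{ode}, $z^{c/2}F(z)$ is a real cylinder function of the argument $2z^{\sigma/2}/\sigma$. For small $\alpha>0$, Hankel's expansions \cite[\S7.2]{Wa} give $p(z)\sim\mp iz^{\sigma/2}$ on the rays $\arg z=\pm\alpha$. Thus $\log|F|\asymp|z|^{\sigma/2}$ on these rays, and $|F|$ is eventually increasing along them. For smooth $\varphi$ the function
\[
I(\varphi)=\frac1{F(z)}\int_{1/2}^1F(zt)\varphi(t)t^{c+\sigma-1}dt
\]
is therefore bounded there. Lagrange's identity
\begin{equation}\label{lag}
\frac d{dt}\big[t^c(\varphi\,\theta y-y\,\theta\varphi)\big]=t^{c-1}(\varphi\,\mathcal Ly-y\,\mathcal L\varphi),
\end{equation}
with $y=F(zt)$, gives
\[
z^\sigma I(\varphi)=\varphi'(1)-\varphi(1)p(z)-I(t^{-\sigma}\mathcal L\varphi)
\]
up to an error smaller than every power of $1/|z|$.

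Let $\phi$ be the multiple of $e_1$ with $\phi'(1)=1$, and let $\varphi=t^b\phi$. Then $\varphi(1)=0$, $\varphi'(1)=1$ and $\mathcal L\varphi(1)=2b$. Also $R_\phi=I(\varphi)$ up to an error of the same kind. Using the last formula twice, we find
\[
z^{\sigma/2}\big(z^\sigma R_\phi(z)-1\big)\to\mp2ib\qquad(\arg z=\pm\alpha).
\]
By Lemma \ref{bounded}, the left side is polynomially bounded for large $z$ between the rays, hence bounded. Lindel\"of's theorem says that its two limits agree. Thus $b=0$.

\medskip
{\bf 3.} Let $k\ge1$ be the least index with $f_k\ne0$, and let $\lambda_m,\lambda_n$ be distinct positive zeros. Since $a=c+\sigma$, the relations \eqref{orth} and \eqref{lag} show that $t^c(e_m\theta e_n-e_n\theta e_m)\to0$ as $t\to0$. This expression is asymptotic to $kf_k(\lambda_n^k-\lambda_m^k)t^{c+k}$, so $c+k>0$.

The recurrence $l(l+c)f_l=-f_{l-\sigma}$ given by \eqref{ode} now implies that $f_l=0$ unless $\sigma$ divides $l$. Thus $F$ is a function of $z^\sigma$. If $\sigma\ge3$, it has non-real zeros. If $\sigma=2$, the zeros $\pm\lambda_1$ violate \eqref{orth}. Hence $\sigma=1$ and $c=a-1$, and the recurrence gives $F=B_a$.\qed

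\section{Sharpness of the growth conditions}

\subsection{An example of exponential type}
Theorem \ref{thmA} covers all functions of zero exponential type. By a change of scale, the next result shows that it fails for every positive type.

\begin{theorem}
There are a discrete measure $\mu$ on $(0,1)$ and positive numbers $\lambda_n$ with $\lambda_{n+1}\ge2\lambda_n$ such that $F(z)=e^{-z}\prod(1-z/\lambda_n)$ and $\mu$ form a Hardy pair.
\end{theorem}

\begin{proof}
Put $F_N(z)=e^{-z}\prod_{n\le N}(1-z/\lambda_n)$. We construct inductively $\lambda_N$ and a positive measure $\mu_N$ on a finite set $\{t_i\}\subset(0,1)$. We require that the products $F_N(\lambda_mt)F_N(\lambda_nt)$, $m<n\le N$, have zero integral and be linearly independent on this set. We start with $\lambda_1=1$ and $\mu_1=\delta_{1/2}$.

Given stage $N$, choose $0<s_0<\lambda_1<s_1<\dots<\lambda_N<s_N$. For a large $\lambda_{N+1}=\Lambda$ we look for
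\[
\mu_{N+1}=\sum_ix_i\delta_{t_i}+\sum_{j=0}^Ny_j\delta_{s_j/\Lambda}.
\]
No Taylor coefficient of $F_N$ vanishes. So the span of $F_{N+1}(\lambda_nt)$, $n\le N$, has a basis $\phi_k(t)=t^k+O(t^N)$, $0\le k<N$, where the estimate is uniform for $0\le t\le1$ and large $\Lambda$. We write the new orthogonality conditions as $\Lambda^k\int\phi_k(t)F_{N+1}(\Lambda t)\,d\mu_{N+1}=0$.

As $\Lambda\to\infty$, the coefficients of the full linear system for $(x,y)$ tend to those of
\begin{align*}
\sum_ix_iF_N(\lambda_mt_i)F_N(\lambda_nt_i)+\sum_jy_j&=0\qquad(m<n\le N),\\
\sum_jy_js_j^kF_N(s_j)&=0\qquad(0\le k<N).
\end{align*}
This block triangular system has full row rank. Since the $F_N(s_j)$ alternate in sign, the second group of equations is solved by
\[
y_j=\epsilon\,\Big|F_N(s_j)\prod_{l\ne j}(s_j-s_l)\Big|^{-1}.
\]
The first group then has a solution $x$ within $O(\epsilon)$ of the masses of $\mu_N$.

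For small $\epsilon>0$, and then large $\Lambda\ge2\lambda_N$, the true system has full row rank and a positive solution close to this one. We may arrange that $\|\mu_{N+1}-\mu_N\|$ is at most $2^{-N}$ times the smallest mass of $\mu_N$. Then $\mu_N$ converges in total variation to a measure with infinitely many atoms, and \eqref{orth} follows in the limit.
\end{proof}

\subsection{An example of infinite order}

\begin{theorem}
For each $a>0$ there is an entire function of infinite order which forms a Hardy pair with the weight $t^{a-1}$ on $(0,1)$.
\end{theorem}

\begin{proof}
We construct $F_N=e^{g_N}\prod_{n\le N}(1-z/\lambda_n)$, with $g_N$ a real polynomial, such that $E(t)=(F_N(\lambda_nt))_{n\le N}$ has the following properties.
\begin{itemize}
\item[(a)] The components of $E$ are orthogonal.
\item[(b)] $I=(-1)^{N-1}\int_0^{\lambda_N}F_N(s)s^{a-1}ds>0$.
\item[(c)] $E(0)$ is interior to the convex hull of finitely many points $E(t_i)$ with $0<t_i<1$.
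\end{itemize}
We start with $F_1(z)=e^{2z}(1-z)$.

\medskip
{\bf 1.} Given stage $N$, let $\lambda_{N+1}=\Lambda\ge2\lambda_N$ be large. Let $X$ be the Banach space of continuous functions on $\{|z|\le\lambda_N\}\cup[\lambda_N,\Lambda]$ which are holomorphic in the open disc and real at real points. For $g\in X$ put $F_g=e^g\prod_{n\le N+1}(1-z/\lambda_n)$. Call $g$ admissible if $g=g_N-\log(1-z/\Lambda)$ on the disc and $|F_g(\Lambda t_i)|\le1$ for all $i$. Then $F_g=F_N$ on the disc. Consider
\begin{equation}\label{vec}
(-1)^N\int_0^\Lambda F_g(s)\,\big(1,E(s/\Lambda)\big)\,s^{a-1}ds\in\mathbb R^{N+1}.
\end{equation}
The contribution of $[0,\lambda_N]$ tends to $-I\,(1,E(0))$ as $\Lambda\to\infty$.

On $(\lambda_N,\Lambda)$ the functions $(-1)^NF_g$ with admissible $g$ are positive and form a convex set. By means of narrow peaks beside the points $\Lambda t_i$, they approximate weakly any positive combination of point masses at these points. So the contribution of $[\lambda_N,\Lambda]$ takes every value in the interior of the cone spanned by the vectors $(1,E(t_i))$.

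This open cone does not depend on $\Lambda$, and by (b) and (c) it contains $I\,(1,E(0))$. Hence, for large $\Lambda$, some admissible $g$ makes \eqref{vec} equal to $(\epsilon,0,\dots,0)$ with $\epsilon>0$. This is (a) and (b) at stage $N+1$ for $F_g$.

\medskip
{\bf 2.} By (c) there are $s_\pm\in(0,\lambda_N)$ with $F_N(s_-)<F_N(0)<F_N(s_+)$. For large $\Lambda$, the function $F_g$ satisfies (c) with the points $t_i$ and $s_\pm/\Lambda$. Otherwise there would be arbitrarily large $\Lambda$ and unit vectors $(u,u')\in\mathbb R^N\times\mathbb R$ with
\[
u\cdot(E(t)-E(0))+u'\,(F_g(\Lambda t)-F_N(0))\ge0
\]
at all these points. The points $s_\pm/\Lambda$ force $u'=O(1/\Lambda)$. In the limit we obtain a unit vector $u$ with $u\cdot(E(t_i)-E(0))\ge0$ for all $i$, contrary to (c).

\medskip
{\bf 3.} It remains to replace $g$ by a polynomial. Let $\Theta(g)$ be the vector of inner products of the functions $e_n(t)=F_g(\lambda_nt)$, taken over $m<n\le N+1$. It is a smooth function of $g\in C[0,\Lambda]$.

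A variation $h$ supported in $(\lambda_{n-1},\lambda_n)$ leaves $e_1,\dots,e_{n-1}$ unchanged. It changes their inner products with $e_n$ at the rates
\[
\int_0^1h(\lambda_nt)e_n(t)e_m(t)t^{a-1}dt\qquad(m<n).
\]
These rates can be prescribed arbitrarily. Indeed, $e_n$ has no zero on $(\lambda_{n-1}/\lambda_n,1)$, while $e_1,\dots,e_{n-1}$ are analytic and linearly independent. By this triangular structure, $\Theta'(g)$ is surjective. By the Weierstrass theorem, it is bijective on some finite-dimensional space $Y$ of real polynomials.

Real polynomials are dense in $X$ by Mergelyan's theorem. By the implicit function theorem, any of them close enough to $g$ becomes a zero of $\Theta$ after a small element of $Y$ is added. As (b) and (c) are open conditions, we obtain a polynomial $g_{N+1}$ with (a)--(c). If $\Lambda$ was large enough, we may also require $|g_{N+1}-g_N|\le2^{-N}$ for $|z|\le\lambda_N$.

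The $g_N$ then converge locally uniformly. The limit of $F_N/F_N(0)$ has exactly the zeros $\lambda_n$ and satisfies \eqref{orth}. Since $\lambda_{n+1}\ge2\lambda_n$, it is not of the form $B_a(\gamma z)$. By Theorem \ref{thmB} its order is infinite.
\end{proof}

\end{document}
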